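\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Stochastic transport equations with critical drift:\\
Sobolev regularity by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beck, Flandoli, Gubinelli and Maurelli that linear stochastic transport and continuity equations propagate Sobolev regularity when the drift lies in the critical Ladyzhenskaya--Prodi--Serrin class. No equation for moments of derivatives is needed. We add to the characteristics an explicit drift, bounded pointwise by a multiple of the given one, after which a prescribed power of the stretching factor of the flow is a Jacobian determinant. The change of variables formula disposes of this power, Girsanov's theorem removes the added drift, and what remains is the $L^2$ bound for one scalar Feynman--Kac operator. The argument covers all real moments and form-bounded coefficients. Path-by-path uniqueness follows by duality.
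\end{abstract}

\section{Introduction}

Fix $d\ge1$, $T>0$, a real number $\sigma$ and a deterministic drift $b\colon[0,T]\times\R^d\to\R^d$. Let $W$ be a $d$-dimensional Brownian motion, with all paths continuous, on a filtered probability space $(\Omega,\mathcal A,(\mathcal G_t)_t,P)$ satisfying the usual conditions. The equation $dX=b(t,X)\,dt+\sigma\,dW$ describes the characteristics of two linear equations:
\begin{enumerate}
\item the stochastic transport equation
\begin{equation}\tag{sTE}
du+b\cdot\nabla u\,dt+\sigma\nabla u\circ dW=0,\qquad u|_{t=0}=u_0;
\end{equation}
\item the stochastic continuity equation, here written for a density,
\begin{equation}\tag{sCE}
du+\diverg(bu)\,dt+\sigma\diverg(u\circ dW)=0,\qquad u|_{t=0}=u_0.
\end{equation}
\end{enumerate}
For $\sigma=0$ and non-Lipschitz $b$, characteristics may merge, and smooth data may then develop jumps or concentrate mass. Beck, Flandoli, Gubinelli and Maurelli~\cite{BFGM} proved that for $\sigma\ne0$ this is ruled out by integrability assumptions alone, up to and including the scaling-critical ones. Our purpose is to prove their theorem by a simpler argument. From now on $\sigma\neq0$.

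\subsection{Assumptions on the drift}\label{sec:LPS}

Following~\cite{BFGM}, we say that a field $f$ on $[0,T]\times\R^d$ is in the Ladyzhenskaya--Prodi--Serrin (LPS) class in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item $f\in L^q(0,T;L^p(\R^d))$, where $p,q\in(2,\infty)$ and $\frac dp+\frac2q\le1$, or $(p,q)=(\infty,2)$;
\item $d\ge3$ and $f\in C([0,T];L^d(\R^d))$;
\item $d\ge3$ and $f$ has small norm in $L^\infty(0,T;L^d(\R^d))$.
\end{enumerate}
As in~\cite[Condition~2.2]{BFGM}, the smallness in c) depends on $d$, $\sigma$ and the integrability exponent of the solution. In that case the two theorems of this introduction concern the exponents for which the smallness holds. A part of class $C^1$ in space, with linear growth, may always be added to the drift; see Condition~\ref{cond}.

\subsection{Regularity for the sPDEs}

The main theorem of~\cite{BFGM} is the following.

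\begin{theorem}\label{thm:intro}
Let $b$ be in the LPS class, together with $\diverg b$ in the case of the sCE. For every $u_0\in\bigcap_{r\ge1}W^{1,r}(\R^d)$, the sTE \textup{(}respectively the sCE\textup{)} has a solution $u$ such that $u(t,\cdot)\in\bigcap_{m\ge1}W^{1,m}_\loc(\R^d)$ for a.e.\ $(t,\omega)$.
\end{theorem}

We prove it in its full quantitative form, with a zero order term and with weights. Theorem~\ref{thm:apriori} below contains the a priori estimate \cite[Theorem~2.7]{BFGM}, and Theorem~\ref{thm:exist} contains the existence result \cite[Theorem~2.17]{BFGM}.

Let us compare the available proofs. For H\"older drifts~\cite{FGP}, for $\frac dp+\frac2q<1$~\cite{FF} and for bounded drifts~\cite{MNP}, one first constructs a differentiable stochastic flow. The critical case was reached in~\cite{BFGM} by another route. There the sPDE is differentiated, a closed parabolic system is derived for the expectations of all $m$-fold products of $u,\partial_1u,\dots,\partial_du$, and the terms containing $Db$ are integrated by parts in an energy estimate for the system. Kinzebulatov, Sem\"enov and Song~\cite{KSS} carried this scheme over to form-bounded drifts. Luo and Zhao~\cite{LZ} have recently used it, in tensor form, for variable noise. For the derivative of the flow two further methods exist. R\"ockner and Zhao~\cite{RZ} expand it in iterated integrals of $Db$ and bound each term through a chain of parabolic equations; this was simplified by Kinzebulatov and Madou~\cite{KM}. Krylov~\cite{Kr21,Kr22} proves energy inequalities for functions of a point and a direction. All these treatments of the critical case pass through parabolic equations which contain $Db$.

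In the proof below, the derivative of the rough drift disappears in one application of the change of variables formula (Lemma~\ref{lem:jac}). We neither differentiate the sPDE nor form products of derivatives, so there is no system to close and $m$ need not be an integer. A single energy inequality is left (Lemma~\ref{lem:FK}). It is the elementary one for a scalar equation on $\R^d$ in which the rough coefficients are not differentiated.

Several ingredients are borrowed. The lift of a flow to the sphere of directions goes back to Khasminskii~\cite{Kh}, and its divergence and Jacobian are standard in the study of Lyapunov exponents~\cite{Bax,BBP}. A direction variable is used for singular drifts in~\cite{Kr21,Kr22}. Girsanov's theorem is used in~\cite{MNP} to remove the drift, and in~\cite{ELL} for moment exponents of smooth flows. Trading a derivative of $b$ for stochastic integrals of $b$ is also the idea of Shaposhnikov's proof~\cite{Sh} of Davie's estimate, where it is done by time reversal. The use of form bounds, and their stability under mollification, are as in~\cite{KSS,KM,LZ}. The step which is new, to our knowledge, is the choice of the drift~\eqref{eq:F}, which makes an arbitrary power of the stretching factor into a Jacobian.

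\subsection{Uniqueness for the sPDEs}

The principal application of regularity in~\cite{BFGM} is uniqueness for each fixed Brownian path.

\begin{theorem}\label{thm:intro2}
Let $b$ be in the LPS class, together with $\diverg b$ in the case of the sTE, and let $r>2$. For almost every Brownian path, the sCE \textup{(}respectively the sTE\textup{)} has at most one weak solution in $L^r$ with a polynomial weight.
\end{theorem}

The precise statement is Theorem~\ref{thm:uniq}. We include its short proof, but the duality method is that of~\cite{BFGM}, and so is the approximation scheme of Section~\ref{sec:exist}. The results of~\cite{BFGM} on second derivatives and on Lagrangian flows are not revisited.

\section{Regularity for sTE and sCE}

As in~\cite{BFGM}, we treat both equations through
\begin{equation}\tag{sgTE}\label{sgTE}
du+(b\cdot\nabla u+cu)\,dt+\sigma\nabla u\circ dW=0,\qquad u|_{t=0}=u_0,
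\end{equation}
with $c=0$ for the sTE and $c=\diverg b$ for the sCE. We use the $\R^{d+1}$-valued functions
\[
\beta\coloneqq(b,c),\qquad \D u\coloneqq(\nabla u,u),
\]
so that $b\cdot\nabla u+cu=\beta\cdot\D u$. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, the pairing of $L^2(\R^d)$ is $\lan\cdot,\cdot\ran$, and matrices carry the Hilbert--Schmidt norm.

\subsection{Assumptions}

For real $m>0$ put
\begin{equation}\label{eq:delta}
N\coloneqq4m+d+3,\qquad \delta_m\coloneqq\frac{\sigma^4}{6N^2}.
\end{equation}

\begin{condition}[of order $m$]\label{cond}
We have $\beta=\beta^{(1)}+\beta^{(2)}$, where $\beta^{(i)}=(b^{(i)},c^{(i)})$ are measurable and satisfy:
\begin{enumerate}[font=\normalfont]
\item \emph{Form bound:} for some nonnegative $\kappa\in L^1(0,T)$ and a.e.\ $t$,
\begin{equation}\label{eq:form}
\|\beta^{(1)}(t)\varphi\|_2^2\le\delta_m\|\nabla\varphi\|_2^2+\kappa(t)\|\varphi\|_2^2\qquad\text{for all }\varphi\in W^{1,2}(\R^d);
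\end{equation}
\item \emph{Regular part:} $\beta^{(2)}(t,\cdot)$ is of class $C^1$ for a.e.\ $t$, and
\[
\ell(t)\coloneqq\Big\|\frac{b^{(2)}(t,\cdot)}{1+|\cdot|}\Big\|_\infty+\|c^{(2)}(t)\|_\infty+\|D\beta^{(2)}(t)\|_\infty
\]
belongs to $L^2(0,T)$.
\end{enumerate}
\end{condition}

The assumption on $\beta^{(2)}$ is the one made in~\cite{BFGM}. The following known fact shows that~\eqref{eq:form} covers the assumption made there on $\beta^{(1)}$.

\begin{lemma}\label{lem:LPS}
In cases \textup{a)} and \textup{b)} of Section~\ref{sec:LPS}, a field $\beta^{(1)}$ of LPS class satisfies~\eqref{eq:form} for every $m$. In case \textup{a)} one has $\|\kappa\|_{L^1}\le C(m,d,p,\sigma)\,(T+\|\beta^{(1)}\|^q_{L^q(0,T;L^p)})$. In case \textup{c)}, \eqref{eq:form} holds with $\kappa=0$ as soon as $S_d\|\beta^{(1)}\|^2_{L^\infty(0,T;L^d)}\le\delta_m$, where $S_d$ is the constant in the Sobolev inequality $\|\varphi\|^2_{2d/(d-2)}\le S_d\|\nabla\varphi\|_2^2$.
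\end{lemma}

\begin{proof}
In case a) with $p=\infty$, take $\kappa=\|\beta^{(1)}\|_\infty^2$. For $p<\infty$ we have $p>d\vee2$, and the inequalities of H\"older, Gagliardo--Nirenberg and Young give
\[
\|\beta^{(1)}\varphi\|_2^2\le C\|\beta^{(1)}\|_p^2\,\|\nabla\varphi\|_2^{2d/p}\|\varphi\|_2^{2-2d/p}
\le\delta_m\|\nabla\varphi\|_2^2+C'\|\beta^{(1)}\|_p^{2p/(p-d)}\|\varphi\|_2^2,
\]
where $2p/(p-d)\le q$. Case c) follows from the inequalities of H\"older and Sobolev. In case b), the set $\{\beta^{(1)}(t)\}_{t\le T}$ is compact in $L^d$. For large $L$, the part of $\beta^{(1)}$ where $|\beta^{(1)}|>L$ therefore satisfies the smallness assumption of case c), and we take $\kappa=L^2$.
\end{proof}

A \emph{weight} is a positive function $\chi\in C^1(\R^d)$ with
\[
|\nabla\chi(x)|\le C_\chi\frac{\chi(x)}{1+|x|}.
\]
It grows at most polynomially and satisfies $\chi(x+y)\le e^{C_\chi|y|}\chi(x)$. An example is $\chi_\nu(x)\coloneqq(1+|x|^2)^{(2\nu+d+1)/2}$, $\nu\in\R$. By the Cauchy--Schwarz inequality, every random field $v$ satisfies
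\begin{equation}\label{eq:CS}
E\int_{\R^d}(1+|x|)^\nu|v|^m\,dx\le C_{d,\nu}\Big(\int_{\R^d}\chi_\nu\,\big(E|v|^m\big)^2dx\Big)^{1/2}.
\end{equation}

\subsection{Strategy of proof}

The idea is visible for $d=1$, $c=0$ and smooth $b$. The flow $X$ with drift $b$ has derivative $\exp\int_0^tb'(s,X_s)\,ds$, and we need the $k$-th moment of this quantity. Let $Z$ be the flow with drift $kb$ and the same noise. Then $\exp(k\int_0^tb'(s,Z_s)\,ds)$ is exactly $\partial_xZ_t$, so that
\[
\int_\R g(Z_t)\exp\Big(k\int_0^tb'(s,Z_s)\,ds\Big)dx=\int_\R g\,dx
\]
for every path, however large $b'$ is. By Girsanov's theorem, the laws of $X$ and $Z$ differ by a density which involves $b$ but not $b'$. It thus suffices to control exponential moments of $\int_0^t|b(s,X_s)|^2ds$.

In higher dimension, a tangent vector with direction $\theta$ is stretched at the rate $\theta\cdot Db\,\theta$. For fixed $\theta$, this is the divergence of the field $(\theta\cdot b)\theta$, which is no larger than $b$. The same argument therefore works once the direction is made part of the state. One more coordinate takes care of $c$.

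\subsection{Preparation}

Let $\beta\in C_c^\infty([0,T]\times\R^d)$, $u_0\in C_c^\infty(\R^d)$ and $t\le T$, and let $B$ be any $d$-dimensional Brownian motion on $[0,t]$. Define, path by path,
\begin{equation}\label{eq:U}
X_s=x+\int_0^sb(r,X_r)\,dr+\sigma B_s,\qquad Y_s=\int_0^sc(r,X_r)\,dr,\qquad U(x)=e^{Y_t}u_0(X_t).
\end{equation}
Since $X-\sigma B$ solves an ordinary differential equation, these functions are smooth in $x$.

\begin{lemma}\label{lem:smooth}
For each $t$, let $u(t,\cdot)$ be the function $U$ obtained from the coefficients $s\mapsto-\beta(t-s,\cdot)$ and the Brownian motion $B_s=W_{t-s}-W_t$. Then $u$ is progressively measurable and, for every $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:ito}
\lan u(t),\varphi\ran=\lan u_0,\varphi\ran-\int_0^t\lan\beta\cdot\D u,\varphi\ran\,ds+\sigma\int_0^t\lan u,\nabla\varphi\ran\cdot dW_s+\frac{\sigma^2}2\int_0^t\lan u,\Delta\varphi\ran\,ds .
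\end{equation}
\end{lemma}

\begin{proof}
Put $\tilde\beta(t,x)=\beta(t,x+\sigma W_t)$, and let $\tilde u$ be the classical solution of $\partial_t\tilde u+\tilde\beta\cdot\D\tilde u=0$, $\tilde u(0)=u_0$. It is continuous and adapted, and $\tilde u$, $\partial_t\tilde u$ are bounded and supported in a deterministic ball. If $y$ is the characteristic of this equation with $y(t)=x-\sigma W_t$, then $s\mapsto y(t-s)+\sigma W_{t-s}$ is the process $X$ for the reversed data. Hence $u(t,x)=\tilde u(t,x-\sigma W_t)$. To obtain~\eqref{eq:ito}, apply It\^o's formula to $\tilde u(t,x)\varphi(x+\sigma W_t)$ and integrate in $x$ by the stochastic Fubini theorem.
\end{proof}

Identity~\eqref{eq:ito} is the It\^o form of~\eqref{sgTE}, and $u$ is its usual smooth solution.

\subsection{The a priori estimate}

\begin{theorem}\label{thm:apriori}
Let $m>0$, let $\chi$ be a weight, and assume Condition~\ref{cond} of order $m$ with $\beta^{(1)},\beta^{(2)}\in C_c^\infty([0,T]\times\R^d)$. For every $u_0\in C_c^\infty(\R^d)$ and $t\le T$, the function $U$ in~\eqref{eq:U} satisfies
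\begin{equation}\label{eq:main}
\int_{\R^d}\chi\,\big(E|\D U|^m\big)^2dx\le C\int_{\R^d}\chi\,|\D u_0|^{2m}dx,
\end{equation}
where $C=\exp\big(C_0(1+T+\|\kappa\|_{L^1}+\|\ell\|_{L^1})\big)$ and $C_0$ depends only on $m,d,\sigma,C_\chi$. The same bound holds with the smooth solution $u(t,\cdot)$ of~\eqref{sgTE} in place of $U$.
\end{theorem}

The last assertion follows from the first by Lemma~\ref{lem:smooth}, because changes of sign and time reversal do not affect Condition~\ref{cond}. For integer $m$ we have $|E[(\partial_iu)^m]|\le E|\D u|^m$, and with Lemma~\ref{lem:LPS} we recover \cite[Theorem~2.7]{BFGM}. The proof of~\eqref{eq:main} occupies the next three subsections, where $C$ denotes any constant of the form just described.

\subsection{The stretching factor as a Jacobian}

Let $\Sp$ be the unit sphere of $\R^{d+1}$, with normalized measure $d\theta$. For $\theta\in\R^{d+1}$, let $\theta'\in\R^d$ consist of its first $d$ coordinates. Let $A(s,x)$ be the square matrix of order $d+1$ given by $A\theta=D\beta\,\theta'$, and put $\lambda(s,x,\theta)\coloneqq\theta\cdot A\theta$. Then
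\begin{equation}\label{eq:lambda}
\tr A=\diverg b,\qquad \lambda=\diverg_x\big((\theta\cdot\beta)\,\theta'\big).
\end{equation}
The Jacobian matrix $J_s$ of the map $(x,y)\mapsto(X_s,y+Y_s)$ solves $\dot J_s=A(s,X_s)J_s$, $J_0=I$, and the chain rule gives
\begin{equation}\label{eq:chain}
\theta\cdot\D U(x)=e^{Y_t}\,(J_t\theta)\cdot\D u_0(X_t).
\end{equation}
For $\theta\in\Sp$, the direction $\theta_s\coloneqq J_s\theta/|J_s\theta|$ and the length $|J_s\theta|$ obey
\begin{equation}\label{eq:polar}
\dot\theta_s=G(s,X_s,\theta_s),\quad G\coloneqq A\theta-\lambda\theta,\qquad |J_t\theta|=\exp\int_0^t\lambda(s,X_s,\theta_s)\,ds .
\end{equation}
Given $k>0$, we introduce the additional drift
\begin{equation}\label{eq:F}
F(s,x,\theta)\coloneqq(k+d+1)\,(\theta\cdot\beta^{(1)})\,\theta'-2b^{(1)},\qquad |F|\le(k+d+3)\,|\beta^{(1)}|.
\end{equation}
Write $F_s=F(s,X_s,\theta_s)$. As $F$ is bounded, the two random variables
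\[
M^\pm\coloneqq\exp\Big(\pm\frac1\sigma\int_0^tF_s\cdot dB_s-\frac1{2\sigma^2}\int_0^t|F_s|^2ds\Big)
\]
have mean one for each $(x,\theta)$. The next lemma does not use the form bound, or any other bound on $\beta^{(1)}$.

\begin{lemma}\label{lem:jac}
For every Borel function $g\ge0$ on $\R^d$,
\[
\int_{\R^d}\int_\Sp E\big[M^+\,|J_t\theta|^k\,g(X_t)\big]\,d\theta\,dx\le e^{(k+3d+1)\|\ell\|_{L^1}}\int_{\R^d}g\,dx,
\]
with equality if $\beta^{(2)}=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Change of measure.} Let $\Psi_s(x,\theta)=(Z_s,\Theta_s)\in\R^d\times\Sp$ be the pathwise solution of
\begin{equation}\label{eq:Psi}
dZ_s=(b+F)(s,Z_s,\Theta_s)\,ds+\sigma\,dB_s,\qquad\dot\Theta_s=G(s,Z_s,\Theta_s),\qquad\Psi_0=(x,\theta).
\end{equation}
By Girsanov's theorem, $B-\sigma^{-1}\int_0^\cdot F_s\,ds$ is a Brownian motion under the probability $M^+\,dP$. The pair $(X_s,\theta_s)$ solves~\eqref{eq:Psi} with this process in place of $B$. Thus, by~\eqref{eq:polar},
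\begin{equation}\label{eq:girs}
E\big[M^+|J_t\theta|^kg(X_t)\big]=E\Big[g(Z_t)\exp\Big(k\int_0^t\lambda(s,\Psi_s)\,ds\Big)\Big].
\end{equation}

\emph{Step 2: The divergence.} The derivative of $G$ along a unit vector $e$ tangent to $\Sp$ at $\theta$ has component $e\cdot Ae-\lambda$ along $e$. Summing over an orthonormal basis of the tangent space gives
\[
\diverg_\Sp G=(\tr A-\lambda)-d\,\lambda=\diverg b-(d+1)\lambda .
\]
Split $\lambda=\lambda^{(1)}+\lambda^{(2)}$ according to $\beta=\beta^{(1)}+\beta^{(2)}$. By~\eqref{eq:lambda}, $\diverg_xF=(k+d+1)\lambda^{(1)}-2\diverg b^{(1)}$. The divergence of $(b+F,G)$ on $\R^d\times\Sp$ is therefore
\begin{equation}\label{eq:div}
\diverg_x(b+F)+\diverg_\Sp G=k\lambda+\big[\,2\diverg b^{(2)}-(k+d+1)\lambda^{(2)}\big].
\end{equation}
The bracket is at most $(k+3d+1)\ell(s)$ in absolute value.

\emph{Step 3: Change of variables.} Fix a path of $B$. Up to the translation by $\sigma B_s$, the map $\Psi_s$ is the flow of a bounded vector field, continuous in time and smooth with bounded derivatives in $(x,\theta)$. So $\Psi_t$ is a diffeomorphism of $\R^d\times\Sp$, and Liouville's formula with~\eqref{eq:div} yields
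\[
\exp\Big(k\int_0^t\lambda(s,\Psi_s)\,ds\Big)\le e^{(k+3d+1)\|\ell\|_{L^1}}\Jac\Psi_t,
\]
with equality if $\beta^{(2)}=0$. Since $\iint g(Z_t)\Jac\Psi_t\,d\theta\,dx=\int g\,dx$, the claim follows by integrating~\eqref{eq:girs}.
\end{proof}

\subsection{A scalar Feynman--Kac estimate}

The cost of the change of measure is an exponential moment of the potential
\[
V\coloneqq N^2\sigma^{-2}|\beta^{(1)}|^2 .
\]
It is controlled by the standard energy inequality, and this is the only use of~\eqref{eq:form} in the proof of Theorem~\ref{thm:apriori}.

\begin{lemma}\label{lem:FK}
For $g\in C_c(\R^d)$, the function $Qg(x)\coloneqq E\big[g(X_t)\exp\int_0^tV(s,X_s)\,ds\big]$ satisfies $\|\chi\,Qg\|_2^2\le C\|\chi g\|_2^2$.
\end{lemma}

\begin{proof}
By uniform approximation and Fatou's lemma, we may take $g\in C_c^\infty(\R^d)$. Let $\psi(s,x)$ be defined like $Qg(x)$, but with the process and the integral started at time $s$. All data being smooth and compactly supported, the Feynman--Kac formula \cite[Chapter~6]{Fr} states that $\psi$ is a classical solution of
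\[
\partial_s\psi+\tfrac{\sigma^2}2\Delta\psi+b\cdot\nabla\psi+V\psi=0,\qquad\psi(t)=g .
\]
The spatial derivatives of the flow are bounded, and the probability of reaching the support of $g$ has Gaussian decay in $x$. So $\psi$ and its spatial derivatives decay faster than any power, uniformly in $s$, which justifies the integrations by parts below.

Put $h=\chi\psi$ and $\gamma=\nabla\chi/\chi$. Then $\chi\nabla\psi=\nabla h-\gamma h$ and $\nabla(\chi^2\psi)=\chi(\nabla h+\gamma h)$, so
\[
-\frac d{ds}\|h\|_2^2=-\sigma^2\|\nabla h\|_2^2+\sigma^2\|\gamma h\|_2^2+2\int h\,b\cdot(\nabla h-\gamma h)\,dx+\frac{2N^2}{\sigma^2}\|\beta^{(1)}h\|_2^2 .
\]
The two parts of the drift contribute
\begin{align*}
2\int h\,b^{(1)}\cdot(\nabla h-\gamma h)\,dx&\le\frac{\sigma^2}2\|\nabla h\|_2^2+\frac{\sigma^2}2\|\gamma h\|_2^2+\frac4{\sigma^2}\|\beta^{(1)}h\|_2^2,\\
2\int h\,b^{(2)}\cdot(\nabla h-\gamma h)\,dx&=-\int\big(\diverg b^{(2)}+2b^{(2)}\cdot\gamma\big)h^2dx\le(d+2C_\chi)\,\ell\,\|h\|_2^2 .
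\end{align*}
The total coefficient of $\|\beta^{(1)}h\|_2^2$ is at most $3N^2/\sigma^2$, and $3N^2\delta_m/\sigma^2=\sigma^2/2$. Hence~\eqref{eq:form} absorbs the gradient terms and leaves
\[
-\frac d{ds}\|h\|_2^2\le\Big(\frac{3N^2}{\sigma^2}\kappa+\frac32\sigma^2C_\chi^2+(d+2C_\chi)\ell\Big)\|h\|_2^2 .
\]
Gronwall's lemma concludes the proof, as $h(0)=\chi\,Qg$ and $h(t)=\chi g$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:apriori}}

\begin{proof}
Take $k=4m$ in~\eqref{eq:F}, so that $|F|\le N|\beta^{(1)}|$, and set
\[
g_1\coloneqq\chi\,|\D u_0|^{2m},\qquad g_2\coloneqq\chi^{-1/2}|\D u_0|^m .
\]
Since $M^+M^-=\exp(-\sigma^{-2}\int_0^t|F_s|^2ds)$, we have the identity
\[
e^{mY_t}|J_t\theta|^m|\D u_0(X_t)|^m
=\big(M^+|J_t\theta|^{4m}g_1(X_t)\big)^{\frac14}\,\big(M^-\big)^{\frac14}\,\Big(g_2(X_t)\,e^{\int_0^t\left(2mc(s,X_s)+\frac{|F_s|^2}{2\sigma^2}\right)ds}\Big)^{\frac12}.
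\]
In the last factor,
\[
2mc+\frac{|F|^2}{2\sigma^2}\le2m\ell+N|\beta^{(1)}|+\frac V2\le2m\ell+\frac{\sigma^2}2+V .
\]
Let $I(x,\theta)\coloneqq E[M^+|J_t\theta|^{4m}g_1(X_t)]$. By~\eqref{eq:chain}, H\"older's inequality with exponents $4,4,2$, and $EM^-=1$,
\[
E|\theta\cdot\D U(x)|^m\le C\,I(x,\theta)^{1/4}\,\big(Qg_2(x)\big)^{1/2}.
\]
The integral of the left-hand side over $\Sp$ is $E|\D U(x)|^m$ times a positive constant depending on $m$ and $d$. Using the Cauchy--Schwarz inequality twice, and then Lemmas~\ref{lem:jac} and~\ref{lem:FK}, we obtain
\begin{align*}
\int\chi\,\big(E|\D U|^m\big)^2dx&\le C\iint I^{1/2}\,\chi\,Qg_2\,d\theta\,dx\\
&\le C\Big(\iint I\,d\theta\,dx\Big)^{1/2}\|\chi\,Qg_2\|_2\le C\,\|g_1\|_1^{1/2}\,\|\chi g_2\|_2 .
\end{align*}
As $\|g_1\|_1=\|\chi g_2\|_2^2=\int\chi|\D u_0|^{2m}dx$, this is~\eqref{eq:main}.
\end{proof}

\subsection{Existence of regular solutions}\label{sec:exist}

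We use the notion of solution of \cite[Definition~2.13]{BFGM}. Processes which agree for a.e.\ $(t,\omega)$ are identified, and $B_R$ denotes the centered ball of radius $R$.

\begin{definition}\label{def:sol}
Let $m\ge2$. A progressively measurable field $u$ is a \emph{solution of~\eqref{sgTE} of class $L^m(W^{1,m}_\loc)$} if $u\in L^m([0,T]\times\Omega;W^{1,m}(B_R))$ for all $R$ and if, for each $\varphi\in C_c^\infty(\R^d)$, the process $\lan u,\varphi\ran$ has a version which is a continuous semimartingale and satisfies
\[
\lan u(t),\varphi\ran=\lan u_0,\varphi\ran-\int_0^t\lan\beta\cdot\D u,\varphi\ran\,ds+\sigma\sum_{i=1}^d\int_0^t\lan u,\partial_i\varphi\ran\circ dW^i_s .
\]
\end{definition}

To approximate the coefficients, extend them by zero for $t\notin[0,T]$. Let $\eta_n$ be standard mollifiers on $\R^{1+d}$, supported in the ball of radius $1/n$. Let $\zeta_n(x)=\zeta(x/n)$, where $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put $\beta_n=(b_n,c_n)\coloneqq\zeta_n(\eta_n*\beta)$, and define $\beta_n^{(i)}$ likewise.

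\begin{lemma}\label{lem:approx}
If $\beta$ satisfies Condition~\ref{cond} of order $m$, then so does $\beta_n$, with $\|\kappa_n\|_{L^1}\le\|\kappa\|_{L^1}$ and $\|\ell_n\|_{L^1}\le C_d\|\ell\|_{L^1}$. Moreover, $\beta_n\to\beta$ in $L^2([0,T]\times\R^d;(1+|x|)^{-d-3}dx\,dt)$.
\end{lemma}

\begin{proof}
We have $|\beta_n^{(1)}|^2\le\eta_n*|\beta^{(1)}|^2$. Applying~\eqref{eq:form} to the translates of $\varphi$ gives~\eqref{eq:form} for $\beta_n^{(1)}$, with $\kappa_n=\eta_n*\kappa$. Since $|\nabla\zeta_n|\le C_d/(1+|x|)$, we also have $\ell_n\le C_d\,\eta_n*\ell$. Finally, $\beta$ belongs to the stated weighted space: for $\beta^{(1)}$ take $\varphi=(1+|x|^2)^{-(d+3)/4}$ in~\eqref{eq:form}, and for $\beta^{(2)}$ use $\ell\in L^2$. Mollification and cut-off converge in that space, because its weight changes by a bounded factor under translations of length at most one.
\end{proof}

\begin{theorem}\label{thm:exist}
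Let $m\ge2$, let $\chi$ be a weight, and assume Condition~\ref{cond} of order $m$. Let $u_0\in W^{1,2m}_\loc(\R^d)$ satisfy $\int\chi|\D u_0|^{2m}dx<\infty$. Then~\eqref{sgTE} has a solution $u$ of class $L^m(W^{1,m}_\loc)$ with
\begin{equation}\label{eq:limit}
\esssup_{t\in[0,T]}\int_{\R^d}\chi\,\big(E|\D u(t)|^m\big)^2dx\le C\int_{\R^d}\chi\,|\D u_0|^{2m}dx,
\end{equation}
where $C$ is as in Theorem~\ref{thm:apriori}. The same solution $u$ serves for all pairs $(m,\chi)$ for which the hypotheses hold.
\end{theorem}

\begin{proof}
\emph{Step 1: Compactness.} Approximate $u_0$ by $u_{0,n}\in C_c^\infty(\R^d)$ through mollification and cut-off. Then $\D u_{0,n}\to\D u_0$ in $L^{2m}(\chi\,dx)$, for every pair $(m,\chi)$ as in the statement. Let $u_n$ be the smooth solution with data $\beta_n$, $u_{0,n}$. Let $H_R$ be the Hilbert space of progressively measurable fields in $L^2([0,T]\times B_R\times\Omega;\R^{d+1})$. By Theorem~\ref{thm:apriori} and Lemma~\ref{lem:approx}, $\D u_n$ is bounded in each $H_R$. A subsequence converges weakly in every $H_R$, and the limit has the form $\D u$.

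\emph{Step 2: The estimate.} Fix any admissible pair $(m,\chi)$, and let $\Lambda$ exceed the right-hand side of~\eqref{eq:limit}. Consider the set of $v\in H_R$ such that $\int_{B_R}\chi\,(E|v(t)|^m)^2dx\le\Lambda$ for a.e.\ $t$. It is convex, since this integral is a power of a norm, and it is closed by Fatou's lemma. It contains $\D u_n$ for large $n$, hence also the weak limit $\D u$. Letting $R\to\infty$ and decreasing $\Lambda$ gives~\eqref{eq:limit}. In particular, $u$ has the integrability required in Definition~\ref{def:sol}.

\emph{Step 3: The equation.} Let $\varphi\in C_c^\infty(B_R)$ and write~\eqref{eq:ito} for $u_n$. Replacing $\beta_n$ by $\beta$ causes an error whose $L^2(\Omega)$ norm is at most $\|\varphi\|_\infty\|\beta_n-\beta\|_{L^2([0,T]\times B_R)}\|\D u_n\|_{H_R}$, and this tends to zero. After the replacement, every term containing $u_n$ is a bounded linear function of $\D u_n\in H_R$ with values in $L^2([0,T]\times\Omega)$. Such maps are weakly continuous, so $u$ satisfies~\eqref{eq:ito} for a.e.\ $(t,\omega)$. The right-hand side of~\eqref{eq:ito} provides the continuous semimartingale version. The same identity for $\partial_i\varphi$ shows that the covariation of $\lan u,\partial_i\varphi\ran$ and $W^i$ is $\sigma\int_0^t\lan u,\partial_i^2\varphi\ran\,ds$. The last two terms of~\eqref{eq:ito} therefore add up to the Stratonovich integral in Definition~\ref{def:sol}.
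\end{proof}

For $\chi=\chi_\nu$, inequalities~\eqref{eq:limit} and~\eqref{eq:CS} give
\[
\esssup_{t\in[0,T]}E\int_{\R^d}(1+|x|)^\nu|\D u(t)|^mdx<\infty\quad\text{whenever}\quad\int_{\R^d}(1+|x|)^{2\nu+d+1}|\D u_0|^{2m}dx<\infty .
\]
In view of Lemma~\ref{lem:LPS}, this is \cite[Theorem~2.17]{BFGM}. Theorem~\ref{thm:intro} is the case $\chi=1$, with $c=0$ or $c=\diverg b$ and all admissible $m$ at once.

\section{Path-by-path uniqueness for sCE and sTE}

Consider the equation in divergence form $d\rho+(\diverg(b\rho)+c\rho)\,dt+\sigma\diverg(\rho\circ dW)=0$. It is the sCE for $c=0$ and the sTE for $c=-\diverg b$. For a field $f$ write $\tilde f(t,x)=f(t,x+\sigma W_t(\omega))$. The path-by-path formulation of the equation \cite[Section~3]{BFGM} is the deterministic problem, with $\omega$ as a parameter,
\begin{equation}\label{eq:random}
\partial_t\tilde\rho+\diverg(\tilde b\tilde\rho)+\tilde c\tilde\rho=0,\qquad\tilde\rho|_{t=0}=\rho_0 .
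\end{equation}
A \emph{weak solution} is a function $\tilde\rho\in L^2_\loc([0,T]\times\R^d)$ such that
\begin{equation}\label{eq:weak}
\lan\rho_0,\varphi(0)\ran+\int_0^T\lan\tilde\rho,\partial_t\varphi+\tilde b\cdot\nabla\varphi-\tilde c\varphi\ran\,dt=0
\end{equation}
for all compactly supported $\varphi\in C^1([0,T];C_c^\infty(\R^d))$ with $\varphi(T)=0$. By Lemma~\ref{lem:LPS}, the following statement contains Theorem~\ref{thm:intro2}, which is \cite[Theorem~3.14]{BFGM}.

\begin{theorem}\label{thm:uniq}
Let $r>2$ and assume Condition~\ref{cond} of order $m=2r/(r-2)$. There is a set $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$ and every $\rho_0\in L^1_\loc(\R^d)$, equation~\eqref{eq:random} has at most one weak solution satisfying
\begin{equation}\label{eq:growth}
\int_0^T\!\!\int_{\R^d}(1+|x|)^{-\alpha}|\tilde\rho|^r\,dx\,dt<\infty\qquad\text{for some }\alpha>0 .
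\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: The dual problem and the set $\Omega_0$.} Let $\mathcal F\subset C_c^\infty((0,T)\times\R^d)$ be a countable family which separates locally integrable functions. For $f\in\mathcal F$ put
\[
v_n(s,x)\coloneqq-\int_s^Tf(t,X_t)\exp\Big(-\int_s^tc_n(\tau,X_\tau)\,d\tau\Big)dt,
\]
where $dX=b_n\,dt+\sigma\,dW$ and $X_s=x$. By the method of characteristics, for every $\omega$ the function $\tilde v_n$ is an admissible test function in~\eqref{eq:weak} and solves
\[
\partial_t\tilde v_n+\tilde b_n\cdot\nabla\tilde v_n-\tilde c_n\tilde v_n=\tilde f .
\]
For fixed $s$ and $t$, the integrand defining $v_n$ has the form~\eqref{eq:U}, with coefficients $(b_n,-c_n)$ shifted in time. Theorem~\ref{thm:apriori}, Lemma~\ref{lem:approx}, \eqref{eq:CS} and Jensen's inequality thus give, for every $j\in\mathbb N$,
\[
\sup_nE\,K_{n,j}<\infty,\qquad K_{n,j}\coloneqq\int_0^T\!\!\int_{\R^d}(1+|x|)^j|\D v_n|^m\,dx\,dt .
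\]
By Fatou's lemma, the set $\Omega_0$ on which $\liminf_nK_{n,j}<\infty$ for all $j\in\mathbb N$ and all $f\in\mathcal F$ has probability one.

\emph{Step 2: Uniqueness on $\Omega_0$.} Fix $\omega\in\Omega_0$ and let $\tilde\rho$ be the difference of two solutions. The function $\rho(t,x)=\tilde\rho(t,x-\sigma W_t)$ also satisfies~\eqref{eq:growth}, as the path is bounded. Take $\varphi=\tilde v_n$ in~\eqref{eq:weak} and translate back. Since $\frac1r+\frac12+\frac1m=1$, for $j\ge m(\frac\alpha r+\frac{d+3}2)$ H\"older's inequality gives
\begin{align*}
\Big|\int_0^T\lan\rho,f\ran\,dt\Big|&\le\int_0^T\!\!\int_{\R^d}|\rho|\,|\beta-\beta_n|\,|\D v_n|\,dx\,dt\\
&\le\big\|(1+|x|)^{-\frac\alpha r}\rho\big\|_{L^r}\,\big\|(1+|x|)^{-\frac{d+3}2}(\beta-\beta_n)\big\|_{L^2}\,K_{n,j}^{1/m},
\end{align*}
with norms taken over $[0,T]\times\R^d$. The middle factor tends to zero by Lemma~\ref{lem:approx}, and the last one is bounded along a subsequence. So the left-hand side vanishes for every $f\in\mathcal F$, and $\rho=0$.
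\end{proof}

\end{document}
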